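\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\qstar}{q_\ast}

\title[Fourier restriction for invariant functions]{The Fourier restriction problem for functions invariant under a compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For an arbitrary closed subgroup $G\subset O(d)$ and $p\geq2$, we find all $q$ for
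which the extension operator of the sphere maps the $G$-invariant functions in
$L^p$ to $L^q$. The answer depends only on the smallest dimension of an orbit. For
block-radial functions with any number of blocks, and for all groups whose smallest
orbits are curves, we find the exact range for $1\leq p\leq\infty$. The main tool is
a bilinear estimate that exploits the symmetry. It gives the sharp invariant
Stein--Tomas inequality, and it transfers the recent restriction theorem for general
functions to the larger invariant range. An appendix shows that, for $\ell$ blocks,
restriction in $\R^\ell$ suffices.
\end{abstract}
\maketitle

\section{Introduction}
An invariant function that concentrates near a point must concentrate near its whole
orbit. For this reason, symmetric functions satisfy restriction estimates that are
false in general. For the group $O(d-k)\times O(k)$, Mandel and Oliveira e Silva
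\cite{MO} found the necessary conditions and the sharp Stein--Tomas inequality, and
Kinoshita, Lee, Oliveira e Silva and Shiraki \cite{KLOS} obtained the complete range.
Both papers use Bessel functions to pass to a problem on an arc. Here we consider
all closed subgroups of the orthogonal group.

Let $d\geq2$, let $G\subset O(d)$ be a closed subgroup, and put
\[
 m:=1+\min_{\omega\in\Sp^{d-1}}\dim G\omega .
\]
A function $f$ is \emph{invariant} if $f\circ\gamma=f$ for all $\gamma\in G$. We ask
for which exponents
\begin{equation}\label{e:restriction}
 \|\widehat f\|_{L^{p'}(\Sp^{d-1})}\leq C\|f\|_{L^{q'}(\R^d)}
\end{equation}
holds for all invariant Schwartz functions.

\begin{theorem}\label{t:main}
Let $G\subset O(d)$ be any closed subgroup, $2\leq p\leq\infty$ and
$1\leq q\leq\infty$. Then \eqref{e:restriction} holds for all invariant Schwartz
functions if and only if
\begin{equation}\label{e:range}
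 \frac1q<\frac{d-1}{2d},\qquad \frac{d-m}{p}+\frac{d+m}{q}\leq d-1.
\end{equation}
\end{theorem}

For two families of groups we also settle all $p<2$.

\begin{theorem}\label{t:full}
Suppose that either
\begin{itemize}
\item[(a)] $G=O(n_1)\times\dots\times O(n_\ell)$ with $\ell\geq2$, $n_j\geq2$ and
$\sum n_j=d$, so that $m=\min n_j$; or
\item[(b)] $d\geq3$ and $G$ is any closed subgroup with $m=2$.
\end{itemize}
Let $1\leq p,q\leq\infty$. Then \eqref{e:restriction} holds for all invariant
Schwartz functions exactly in the following three cases:
\begin{align*}
\mathrm{(i)}\quad&\frac1q<\frac{m-1}{2m},&\frac1p+\frac1q&\leq1;\\[2pt]
\mathrm{(ii)}\quad&\frac1q=\frac{m-1}{2m},&\frac1p+\frac1q&<1;\\[2pt]
\mathrm{(iii)}\quad&\frac{m-1}{2m}<\frac1q<\frac{d-1}{2d},
 &\frac{d-m}{p}+\frac{d+m}{q}&\leq d-1.
\end{align*}
\end{theorem}

The case $\ell=2$ of (a) is \cite[Theorem~1.1]{KLOS}. The study of $\ell\geq3$ was
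proposed in \cite{MO}. Case (b) includes every torus without a nonzero fixed
vector. For instance, when $d\geq4$ is even, invariance under the circle of complex
scalars on $\mathbb C^{d/2}$ gives the same range as invariance under
$O(2)\times O(d-2)$.

When $m=1$, Theorem~\ref{t:main} contains the classical restriction conjecture. That
conjecture has recently been proved in preprints: Chung \cite{Chung} obtains the full
range in every dimension from OpenAI's work on local smoothing \cite{OAI} (see
\cite{OAI3} for $d=3$). We quote this result as Theorem~\ref{t:classical} and use it
as a black box. For $2\leq m\leq d-1$ the critical estimates in \eqref{e:range} are
false for general functions, and Theorem~\ref{t:classical} is needed only for a part
of them. Set
\[
 \qstar:=\frac{2d}{d-1},\quad
 \bar q:=2+\frac{4}{d+m-2+\frac1{d+1}},\quad
 q_m:=\frac{2(d+m)}{d+m-2},\quad q_0:=\frac{2m}{m-1},
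\]
so that $\qstar<\bar q<q_m<q_0\leq4$. The necessary conditions, and all estimates
with $q>\bar q$, are proved without Theorem~\ref{t:classical}. This includes the
sharp invariant Stein--Tomas inequality $(p,q)=(2,q_m)$. In case (a),
Appendix~\ref{s:appendix} obtains the remaining estimates from restriction in
$\R^\ell$ alone.

For the other groups with $3\leq m\leq d-1$, we fall short of the complete range. We
show that (i)--(iii) are necessary whenever the identity component of $G$ acts
reducibly, and we expect them to be sufficient for every $G$. For $p<2$ we prove
sufficiency when $p$ is close to $2$ or $q>4$, but not in general.

Weighted extension estimates for invariant functions were studied by Weth and
Ye\c sil \cite{WY}. Related local $L^2\to L^q$ bounds are due to Ramacher \cite{Ram},
for equivariant eigenfunctions and nonsingular actions, and to Tacy \cite{Tacy}, for
joint quasimodes. We know of no earlier sharp form of \eqref{e:restriction} for
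$\ell\geq3$ or for general $G$, even with $p=2$.

The proof follows the bilinear scheme of Tao, Vargas and Vega \cite{TVV}; see
\cite{Kim,Chung} for its use on the classical critical line. The new ingredient is a
bilinear $L^2$ estimate for invariant functions at exponents below $q_m$. By an
inequality of Carbery, Iliopoulou and Wang \cite{CIW}, it is enough to show that a
level set cannot be large inside a tube. We do so by moving the tube with the group
and applying the same inequality to the union of the copies. The principle that
spreading improves $L^q$ bounds also underlies the Kakeya--Nikodym estimates of
\cite{BS} and the refined Strichartz estimates of \cite{DGL}.
Section~\ref{s:reductions} contains the reductions,
Sections~\ref{s:bilinear}--\ref{s:corner} the estimates, and
Section~\ref{s:necessity} the examples.

\subsection*{Notation}
We write $S=\Sp^{d-1}$, $\sigma$ for surface measure, and $\mu=m-1$. The identity
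component of $G$ is $G^0$, its Lie algebra is $\fg$, and $\|\cdot\|$ is the operator
norm on matrices. Implicit constants may depend on $G$, on the exponents, and on
$\epsilon$ or $N$ where these appear. The number $\epsilon>0$ is arbitrarily small
and may change from line to line.

\section{Reductions}\label{s:reductions}
Let $\cE g(x):=\int_S e^{ix\cdot\omega}g(\omega)\dd\sigma(\omega)$. By duality and
averaging over $G$, \eqref{e:restriction} is equivalent to
\begin{equation}\label{e:extension}
 \|\cE g\|_{L^q(\R^d)}\lesssim\|g\|_{L^p(S)}\qquad\text{for invariant }g.
\end{equation}
We regard invariant functions as functions on the measure space $S/G$. The
Riesz--Thorin theorem and the off-diagonal Marcinkiewicz theorem
\cite[Section~1.4.4]{Grafakos} then apply to \eqref{e:extension}. Until the end of
Section~\ref{s:corner} we assume $2\leq m\leq d-1$.

\subsection{Estimates on the critical line}
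Call $(p,q)$ \emph{critical} if
\begin{equation}\label{e:critical}
 \frac{d-m}{p}+\frac{d+m}{q}=d-1.
\end{equation}
The pairs $(\qstar,\qstar)$, $(2,q_m)$ and $(q_0',q_0)$ are critical, and a critical
pair with $q>\qstar$ has $p<q$. The restriction theorem for general functions reads
as follows; see \cite{Zygmund} for $n=2$ and \cite[Theorem~1.1]{Chung} for $n\geq3$.

\begin{theorem}\label{t:classical}
Let $n\geq2$, $t>2n/(n-1)$ and $(n-1)/s+(n+1)/t=n-1$. Then the extension operator is
bounded from $L^s(\Sp^{n-1})$ to $L^t(\R^n)$.
\end{theorem}

Most of our work goes into the next statement.

\begin{theorem}\label{t:critical}
There is $\epsilon_0>0$ such that \eqref{e:extension} holds for all critical pairs
with $\qstar<q<q_m+\epsilon_0$. For $q>\bar q$ this does not depend on
Theorem~\ref{t:classical}.
\end{theorem}

\subsection{Localization and Whitney decomposition}
Let $0<\kappa<1/100$ be a constant depending only on $G$, to be chosen in
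Lemma~\ref{l:geometry}, and let $0<\rho\leq2^{-10}$. A \emph{pair at scale $\rho$}
consists of points $\omega_1,\omega_2\in S$ and functions
$\psi_i\in C_c^\infty(B(\omega_i,\kappa\rho))$ with
\[
 \rho\leq|\omega_1-\omega_2|\leq3\rho,\qquad
 |\partial^\alpha\psi_i|\leq C_\alpha\rho^{-|\alpha|}.
\]
Given a pair and a function $g$, we write
\[
 \tau:=S\cap B(\omega_1,4\rho),\qquad u_i:=\cE(\psi_ig).
\]

For $j\geq10$, take a standard smooth partition of unity $\{\chi_{j,a}\}$ on $S$,
where $\chi_{j,a}\in C_c^\infty(B(a,\kappa2^{-j}))$ and the centers $a\in S$ are
$\sim2^{-j}$-separated. Put
\[
 P_j(\omega,\omega'):=\sum_{|a-a'|\leq2^{1-j}}\chi_{j,a}(\omega)\chi_{j,a'}(\omega').
\]
Then $P_j=1$ on the support of $P_{j+1}$, and $P_j\to0$ off the diagonal. If $\chi$
is one of the finitely many $\chi_{10,a}$, it follows that
\[
 \chi\otimes\chi=\sum_{j\geq10}(\chi\otimes\chi)P_j(1-P_{j+1})
\]
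off the diagonal. Here $1-P_{j+1}$ is the sum of $\chi_{j+1,b}\otimes\chi_{j+1,b'}$
over $|b-b'|>2^{-j}$. The $j$th term is therefore a sum of products
$\psi_1\otimes\psi_2$, with $\psi_1=\chi\chi_{j,a}\chi_{j+1,b}$ and
$\psi_2=\chi\chi_{j,a'}\chi_{j+1,b'}$. The nonzero products form a family $\cP_\rho$
of pairs at scale $\rho=2^{-j}$ whose caps $\tau$ have bounded overlap.

For bounded $g$ we thus have $(\cE(\chi g))^2=\sum_\rho\sum_{\cP_\rho}u_1u_2$
pointwise. The Fourier transform of $u_1u_2$ is supported in $B(2\omega_1,4\rho)$,
and for fixed $\rho$ these balls have bounded overlap. Interpolation between the
triangle inequality and Plancherel's theorem, as in \cite{TVV}, gives
\begin{equation}\label{e:Whitney}
 \|\cE g\|_q^2\lesssim\max_\chi\sum_\rho
 \Big(\sum_{\cP_\rho}\|u_1u_2\|_{q/2}^{q/2}\Big)^{2/q},\qquad 2\leq q\leq4.
\end{equation}

\subsection{Two auxiliary lemmas}
The first lemma describes how $G$ moves points.

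\begin{lemma}\label{l:orbit}
For each $\omega\in S$ there is a linear map $v\mapsto X_v$ from $\R^\mu$ to $\fg$
with $|X_v\omega|=|v|$ and $\|X_v\|\lesssim|v|$. Put $\gamma_v=\exp X_v$. If
$0<c\leq1$, $|v|,|w|\leq c$ and $|x-r\omega|\leq cr$, then
\begin{equation}\label{e:orbit}
 \gamma_w^{-1}\gamma_vx-x=rX_{v-w}\omega+O(cr|v-w|).
\end{equation}
Moreover, every invariant set $F\subset S$ satisfies
\begin{equation}\label{e:spread}
 \sigma(F\cap B(\omega,\rho))\lesssim\rho^\mu\sigma(F),\qquad 0<\rho\leq1.
\end{equation}
The implicit constants depend only on $G$.
\end{lemma}
\begin{proof}
The map $X\mapsto X\omega$ on $\fg$ has rank $\dim G\omega\geq\mu$. Its $\mu$th
singular value, for a fixed inner product on $\fg$, is continuous and positive on
$S$, hence bounded below. This gives $X_v$. Formula \eqref{e:orbit} follows from
$\gamma_w^{-1}\gamma_v=I+X_{v-w}+O(c|v-w|)$. For small $c$ it implies
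$|\gamma_v\omega-\gamma_w\omega|\geq|v-w|/2$. So $B(\omega,\rho)$ has
$\gtrsim\rho^{-\mu}$ disjoint images under $G$, which proves \eqref{e:spread}.
\end{proof}

Next we recall \cite[Theorem~1.2]{CIW}, a consequence of refined decoupling
\cite{GIOW}. Let $\Sigma\subset\R^d$ be a compact strictly convex smooth patch with
nonvanishing Gaussian curvature. If $Z$ is a measurable subset of a ball of radius
$R\geq1$, then
\begin{equation}\label{e:CIW}
 \int_Z|\widehat{h\sigma_\Sigma}|^2\dd x
 \leq C_{\Sigma,\epsilon}R^\epsilon\sup_T|Z\cap T|^{\frac2{d+1}}\|h\|_2^2.
\end{equation}
Here $T$ ranges over tubes of radius $R^{1/2}$ and length $R$ that are parallel to a
normal of $\Sigma$ at a point of the support of $h$.

We need a version for small caps in which the loss depends only on the rescaled
radius. Write
\[
 R=M\rho^{-2},\qquad \mathrm d\nu=\rho^{d+1}\dd x.
\]
Let $\bT(\omega_0)$ be the family of tubes of radius $R^{1/2}$ and length $\kappa R$
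whose direction lies in $S\cap B(\omega_0,3\kappa\rho)$.

\begin{lemma}\label{l:weighted}
Let $\omega_0\in S$ and $M\geq2/\kappa$. If $h$ is supported in
$S\cap B(\omega_0,2\kappa\rho)$ and $Z\subset B(0,2R)$, then
\[
 \int_Z|\cE h|^2\dd\nu\lesssim M^\epsilon A\,\rho^{d-1}\|h\|_2^2,
 \qquad A:=\sup_{T\in\bT(\omega_0)}\nu(Z\cap T)^{\frac2{d+1}}.
\]
\end{lemma}
\begin{proof}
Rotate so that $\omega_0=e_d$. If $M\geq\rho^{-2}$, then $R\leq M^2$, and the claim
is \eqref{e:CIW} for a fixed cap of $S$. For $M<\rho^{-2}$ we compare with the
paraboloid, a device also used in \cite[Section~3]{Chung}. Put
$x=(y/\rho,s/\rho^2)$, so that $\mathrm d\nu=\mathrm dy\dd s$ and $|s|\leq2M$ on $Z$.
Then
\[
 |\cE h(x)|=\Big|\int e^{i(y\cdot\xi-s|\xi|^2/2)}
 e^{is\rho^2\vartheta(\xi)}f(\xi)\dd\xi\Big|,
\]
where $f$ is supported in $|\xi|\leq2\kappa$, $\|f\|_2^2\sim\rho^{d-1}\|h\|_2^2$, and
$|\vartheta|\lesssim1$. Since $|s|\rho^2\leq2$, we may expand the second exponential
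in its power series. It then suffices to show
\begin{equation}\label{e:paraboloid}
 \int_Z|Ef|^2\dd\nu\lesssim M^\epsilon A\|f\|_2^2,\qquad
 Ef(y,s):=\int e^{i(y\cdot\xi-s|\xi|^2/2)}f(\xi)\dd\xi.
\end{equation}

Take a Schwartz function $\eta$ with $|\eta|\geq1$ on $[-2,2]^d$ and $\widehat\eta$
supported in the unit ball. For $k\in\mathbb Z^{d-1}$ put
\[
 F_k(y,s):=\eta(y/M-k,s/M)Ef(y,s),\qquad Q_k:=M\big((k,0)+[-2,2]^d\big).
\]
Plancherel's theorem in $y$ gives $\sum_k\|F_k\|_2^2\lesssim M\|f\|_2^2$. The Fourier
transform of $F_k$ is supported within $1/M$ of the paraboloid, so
\[
 F_k=\int_{|a|\lesssim1/M}e^{ias}Ef_{k,a}\dd a,\qquad
 \int\|f_{k,a}\|_2^2\dd a\sim\|F_k\|_2^2,
\]
with $f_{k,a}$ supported in $|\xi|\leq5\kappa/2$. For such $\xi$, a tube of radius
$O(M^{1/2})$, length $O(M)$ and direction $(\xi,1)$ is covered, in the $x$
coordinates, by $O(1)$ members of $\bT(\omega_0)$. Hence \eqref{e:CIW} for a fixed
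piece of the paraboloid and the Cauchy--Schwarz inequality in $a$ give
\[
 \int_{Z\cap Q_k}|F_k|^2\dd\nu\lesssim M^{\epsilon}A\,M^{-1}\|F_k\|_2^2.
\]
The cubes $Q_k$ cover $Z$. Summing in $k$ proves \eqref{e:paraboloid}.
\end{proof}

\section{The bilinear estimate}\label{s:bilinear}
\begin{proposition}\label{p:bilinear}
Let $q>\bar q$. For every pair at scale $\rho$ and every invariant $g$,
\[
 \|u_1u_2\|_{L^{q/2}(\R^d)}\lesssim\rho^{d-1-\frac{2(d+1)}q}\|g\|_{L^2(\tau)}^2.
\]
\end{proposition}

Normalize $\|g\|_{L^2(\tau)}=\rho^{-(d-1)/2}$. Then $|u_i|\lesssim1$, and the claim
is that $\int|u_1u_2|^{q/2}\dd\nu\lesssim1$. We work on a shell $R\leq|x|<2R$, where
$R=M\rho^{-2}$ and $M\geq M_0$ for a large constant $M_0$. Put $\bT_i=\bT(\omega_i)$.

We first show that the waves are negligible unless they travel almost orthogonally
to the orbits.

\begin{lemma}\label{l:horizontal}
Let $R\leq|x|<2R$ and $i\in\{1,2\}$. Then $|u_i(x)|\lesssim M^{-N}$ for every $N$,
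unless
\begin{equation}\label{e:horizontal}
 |Xx\cdot\omega_i|\leq3\kappa\rho R\|X\|\qquad\text{for all }X\in\fg.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that \eqref{e:horizontal} fails for some $X$ with $\|X\|=1$. Let $V$ be the
vector field $\omega\mapsto X\omega$ on $S$, and let $\phi(\omega)=x\cdot\omega$. The
flow of $V$ preserves $\sigma$ and $g$, so $\int g\,Va\dd\sigma=0$ for every smooth
$a$. Hence
\[
 u_i(x)=\int_Sge^{i\phi}L^N\psi_i\dd\sigma,\qquad La:=-V\Big(\frac a{iV\phi}\Big).
\]
On the support of $\psi_i$ we have $|V\phi|=|Xx\cdot\omega|\geq\kappa\rho R$ and
$|V^k\phi|\leq2R$. Therefore $|V^k(1/V\phi)|\lesssim(\rho R)^{-1}\rho^{-k}$. Since
$|V^k\psi_i|\lesssim\rho^{-k}$, we obtain
$|L^N\psi_i|\lesssim(\rho^2R)^{-N}=M^{-N}$. Finally, $\|g\|_{L^1(\tau)}\lesssim1$.
\end{proof}

Now let $x_0$ be a point of the shell that satisfies \eqref{e:horizontal} for both
values of $i$, and let $T\in\bT_1$ contain $x_0$. Take $X_v$ and $\gamma_v$ from
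Lemma~\ref{l:orbit} at the point $x_0/|x_0|$. Fix $c_0=c_0(G)\leq1$ so that
$\|\gamma_v-I\|\leq\kappa\rho$ for $|v|\leq c_0\kappa\rho$.

\begin{lemma}\label{l:geometry}
Let $\kappa$ be sufficiently small. Suppose that $x,x'\in T$,
$|v|,|w|\leq c_0\kappa\rho$, and
\[
 |\gamma_vx-\gamma_wx'-t'\omega'|\leq2R^{1/2}
\]
for some $t'\in\R$ and $\omega'\in S\cap B(\omega_j,3\kappa\rho)$. If $j=2$, or if
$j=1$ and $x=x'$, then
\[
 R|v-w|+\rho|t'|\lesssim R^{1/2}.
\]
\end{lemma}
\begin{proof}
In this proof the implicit constants do not depend on $\kappa$. Let $\omega$ be the
direction of $T$, and write $x'-x=t\omega+O(R^{1/2})$, with $t=0$ if $x=x'$. Put
$\omega''=\gamma_w^{-1}\omega'\in B(\omega_j,4\kappa\rho)$ and $a=R|v-w|$. For $M_0$
large we have $|x-x_0|\leq2\kappa R$. Applying $\gamma_w^{-1}$ to the hypothesis and
using \eqref{e:orbit}, we get
\begin{equation}\label{e:geometry}
 X_{v-w}x_0+O(\kappa a)=t\omega+t'\omega''+O(R^{1/2}).
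\end{equation}
The vector $X_{v-w}x_0$ has length between $a$ and $2a$. By \eqref{e:horizontal}, its
inner products with $\omega$ and $\omega''$ are $O(\kappa\rho a)$. Taking the
component of \eqref{e:geometry} along this vector gives, for small $\kappa$,
\[
 a\lesssim\kappa\rho(|t|+|t'|)+R^{1/2}.
\]
On the other hand, either $t=0$ or the angle between $\omega$ and $\omega''$ is
comparable to $\rho$. In both cases \eqref{e:geometry} implies
\[
 \rho(|t|+|t'|)\lesssim|t\omega+t'\omega''|\lesssim a+R^{1/2}.
\]
For small $\kappa$ the last two inequalities give the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bilinear}]
The trace inequality $\int_{|x|\leq R}|\cE h|^2\dd x\lesssim R\|h\|_2^2$, which
follows from Plancherel's theorem, gives
$\int_{|x|\leq2R}|u_1u_2|\dd\nu\lesssim M$. As $|u_i|\lesssim1$, this takes care of
the ball $|x|\leq M_0\rho^{-2}$. For $M\geq M_0$ and $\lambda>0$ let
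\[
 Y:=\{x:R\leq|x|<2R,\ |u_1(x)u_2(x)|>\lambda^2\}.
\]
We have just seen that
\begin{equation}\label{e:level-trace}
 \lambda^2\nu(Y)\lesssim M.
\end{equation}
We claim that also
\begin{equation}\label{e:level-gain}
 \lambda^{2+\frac4d}\nu(Y)\lesssim M^{-b+\epsilon},\qquad
 b:=\frac\mu d-\frac1{d+1}\in(0,1).
\end{equation}
If $\lambda\leq M^{-d}$, this follows from \eqref{e:level-trace}. Assume
$\lambda>M^{-d}$. By Lemma~\ref{l:horizontal}, if $M_0$ is large, every point of $Y$
satisfies \eqref{e:horizontal} for $i=1,2$.

Introduce the maximal functions
\[
 U_i(x):=\sup\{|u_i(\gamma^{-1}x)|:\gamma\in G,\ \|\gamma-I\|\leq\kappa\rho\}.
\]
Invariance of $g$ gives $u_i(\gamma^{-1}x)=\cE((\psi_i\circ\gamma^{-1})g)(x)$. The
function $\psi_i\circ\gamma^{-1}$ is supported in $B(\omega_i,2\kappa\rho)$, and its
derivatives obey the same bounds as those of $\psi_i$. Fourier inversion therefore
yields
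\[
 U_i(x)\lesssim\int_{\R^d}\frac{|\cE h_\zeta(x)|}{(1+|\zeta|)^{d+1}}\dd\zeta,\qquad
 h_\zeta(\omega):=e^{i\zeta\cdot\omega/\rho}g(\omega)\one_{B(\omega_i,2\kappa\rho)}(\omega).
\]
Put $a_i(Z)=\sup_{T\in\bT_i}\nu(Z\cap T)$. By Lemma~\ref{l:weighted} and the
inequalities of Minkowski and Cauchy--Schwarz, every $Z\subset B(0,2R)$ on which
$U_1U_2>\lambda^2$ satisfies
\begin{equation}\label{e:basic}
 \lambda^2\nu(Z)\lesssim M^\epsilon\big(a_1(Z)a_2(Z)\big)^{\frac1{d+1}}.
\end{equation}

We first use \eqref{e:basic} to bound $a_1(Y)$. Let $T\in\bT_1$ have
$\alpha:=\nu(Y\cap T)>0$, choose $x_0\in Y\cap T$, and let $\gamma_v$ be as in
Lemma~\ref{l:geometry}. Let $\Lambda$ be a maximal $KR^{-1/2}$-separated subset of
$\{|v|\leq c_0\kappa\rho\}$, where $K$ is a large constant. Then
$\#\Lambda\gtrsim M^{\mu/2}$. On the set
\[
 Z:=\bigcup_{v\in\Lambda}\gamma_v(Y\cap T)\subset B(0,2R)
\]
we have $U_1U_2>\lambda^2$. Lemma~\ref{l:geometry} has three consequences.
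\begin{itemize}
\item With $j=2$ and $t'=0$, it shows that the tubes $\gamma_vT$, $v\in\Lambda$, are
disjoint. Hence $\nu(Z)\gtrsim M^{\mu/2}\alpha$.
\item Let $T'\in\bT_1$. With $j=1$, it shows that for each $x\in T$ there is at most
one $v\in\Lambda$ with $\gamma_vx\in T'$. Since $G$ preserves $\nu$, we get
$a_1(Z)\leq\alpha$.
\item Let $T'\in\bT_2$. With $j=2$, it shows that $Z\cap T'$ lies in a piece of $T'$
of length $O(R^{1/2}/\rho)$. Hence $a_2(Z)\lesssim\rho^dR^{d/2}=M^{d/2}$.
\end{itemize}
Now \eqref{e:basic} reads
$\lambda^2M^{\mu/2}\alpha\lesssim M^\epsilon(\alpha M^{d/2})^{1/(d+1)}$. Solving for
$\alpha$ gives
\[
 \alpha^{\frac1{d+1}}\lesssim\lambda^{-\frac2d}M^{-\frac b2+\epsilon}.
\]
This bounds $a_1(Y)$, and the same argument with the indices exchanged bounds
$a_2(Y)$. Inequality \eqref{e:basic} with $Z=Y$ then proves \eqref{e:level-gain}.

Observe that $\bar q=2+4/(d(1+b))$. Given $q>\bar q$, choose $\theta$ with
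$1/(1+b)<\theta<1$ and $r:=2+4\theta/d<q$. A geometric mean of
\eqref{e:level-trace} and \eqref{e:level-gain} gives
$\lambda^r\nu(Y)\lesssim M^{-c}$ for some $c>0$. Since $Y$ is empty unless
$\lambda\lesssim1$, integration in $\lambda$ shows that
\[
 \int_{R\leq|x|<2R}|u_1u_2|^{q/2}\dd\nu\lesssim M^{-c}.
\]
It remains to sum over $M=2^kM_0$, $k\geq0$.
\end{proof}

\section{The sum over scales}\label{s:sum}
Fix an invariant set $F\subset S$, write $\sigma(F)=\delta^{d-m}$, and let $g$ be
invariant with $|g|\leq\one_F$.

\begin{proposition}\label{p:restricted}
If $\epsilon_0$ is small and $(p,q)$ is critical with $\qstar<q<q_m+\epsilon_0$, then
$\|\cE g\|_q\lesssim\sigma(F)^{1/p}$.
\end{proposition}

For a pair at scale $\rho$ put
\[
 D_\tau:=\rho^{1-d}\sigma(F\cap\tau),\qquad
 B_q:=\rho^{\frac{2(d+1)}q-2(d-1)}\|u_1u_2\|_{q/2}.
\]

\begin{lemma}\label{l:room}
For $(p,q)$ as in Proposition~\ref{p:restricted}, there is $s<p$ such that
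$B_q\lesssim D_\tau^{2/s}$ for all pairs.
\end{lemma}
\begin{proof}
By H\"older's inequality, the points $(1/s,1/q)$ for which
$B_q\lesssim D_\tau^{2/s}$ form a convex set. It contains $(1,0)$ trivially. By
Proposition~\ref{p:bilinear}, it contains $(1/2,1/q_1)$ for all $q_1>\bar q$. By
Theorem~\ref{t:classical} applied to $u_1$ and $u_2$, it contains all $(1/s,1/t)$ with
$(d-1)/s+(d+1)/t=d-1$ and $t>\qstar$.

If $\bar q<q<q_m$, then $p>2$ and we take $s=2$. For the other cases fix
$q_1\in(\bar q,q_m)$. The segment from $(1/2,1/q_1)$ to $(1,0)$ contains a point
$(1/s,1/q_m)$ with $s<2$. By continuity, this segment provides $s<p$ whenever
$q_m\leq q<q_m+\epsilon_0$.

Finally let $\qstar<q\leq\bar q$. The affine function
$(x,y)\mapsto(d-m)x+(d+m)y-(d-1)$ vanishes at $(1/\qstar,1/\qstar)$ and is positive at
$(1/2,1/q_1)$. It is therefore positive at the point $(1/s,1/q)$ of the segment
joining them, which means that $s<p$. This remains true if $(1/\qstar,1/\qstar)$ is
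replaced by a sufficiently close point supplied by Theorem~\ref{t:classical}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:restricted}]
Bounded overlap and \eqref{e:spread} give
\[
 \sum_{\cP_\rho}D_\tau\lesssim\rho^{1-d}\delta^{d-m},\qquad
 D_\tau\lesssim\min\{1,\delta/\rho\}^{d-m}.
\]
Since $s<p<q$, Lemma~\ref{l:room} implies
\[
 \sum_{\cP_\rho}\|u_1u_2\|_{q/2}^{q/2}
 \lesssim\rho^{q(d-1)-(d+1)}\sum_{\cP_\rho}D_\tau^{q/s}
 \lesssim\rho^{q(d-1)-2d}\delta^{d-m}\min\{1,\delta/\rho\}^{(d-m)(\frac qs-1)}.
\]
By \eqref{e:critical}, $q(d-1)-2d=(d-m)(q/p-1)$. The last expression thus equals
\[
 \sigma(F)^{q/p}\times
 \begin{cases}
 (\rho/\delta)^{(d-m)(\frac qp-1)},&\rho\leq\delta,\\
 (\delta/\rho)^{(d-m)q(\frac1s-\frac1p)},&\rho>\delta.
 \end{cases}
\]
Both exponents are positive, so the sum over $\rho$ in \eqref{e:Whitney} is
$O(\sigma(F)^{2/p})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:critical}]
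Apply the Marcinkiewicz theorem to Proposition~\ref{p:restricted} at two nearby
critical pairs, one on each side of $(p,q)$. The conclusion is of strong type because
$p<q$. If $q>\bar q$, both pairs can be taken in the range where
Lemma~\ref{l:room} does not use Theorem~\ref{t:classical}.
\end{proof}

\section{The estimate on the line of duality}\label{s:corner}
\begin{proposition}\label{p:corner}
Let $k=1$ for an arbitrary $G$ with $m\geq2$, or let $k=m-1$ for $G$ as in
Theorem~\textup{\ref{t:full}(a)}. Put $r=2+2/k$. If $F$ and $g$ are invariant and
$|g|\leq\one_F$, then
\[
 |\{|\cE g|>\lambda\}|\lesssim\lambda^{-r}\sigma(F)^{r/r'},\qquad\lambda>0.
\]
\end{proposition}

For the biradial group, compare \cite[Theorem~1.4]{MO}. The proposition follows from
a splitting of the operator.

\begin{lemma}\label{l:split}
With $k$ as above and $L\geq1$, we can write $\cE=\cE_L+\cE^L$ so that, for invariant
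$g$,
\[
 \|\cE_Lg\|_2\lesssim L^{1/2}\|g\|_2,\qquad\|\cE^Lg\|_\infty\lesssim L^{-k/2}\|g\|_1.
\]
\end{lemma}
\begin{proof}
Consider first the block-radial case, and write $x=(x_1,\dots,x_\ell)$ and
$\omega=(\omega_1,\dots,\omega_\ell)$ in blocks. After splitting $g$ into $\ell$
invariant pieces, we may assume that $|\omega_j|\geq\ell^{-1/2}$ on its support for a
fixed $j$. Let $\cE_Lg=\one_{|x_j|\leq L}\,\cE g$. For the $L^2$ bound, split $g$
further into pieces on which one coordinate of $\omega_j$ has modulus $\gtrsim1$, and
use Plancherel's theorem in the other $d-1$ variables. If $|x_j|>L$, averaging over
$O(n_j)$ gives $|\cE g(x)|\lesssim L^{-(n_j-1)/2}\|g\|_1$, and $n_j-1\geq k$.

Now let $G$ be arbitrary with $m\geq2$. Generators of closed one-parameter subgroups
are dense in $\fg$, so we may choose a basis $X_1,\dots,X_n$ consisting of them. The
symmetric matrix $A:=-\sum X_j^2$ is positive definite, since $\fg$ annihilates no
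nonzero vector. Fix $\beta\in C_c^\infty(0,1)$ with $\int\beta=1$, put
$\chi(t)=\int\beta(s)e^{ist}\dd s$, and define
\begin{align*}
 \cE_Lg(x)&:=\int_Se^{ix\cdot\omega}\chi(x\cdot A\omega/L)g(\omega)\dd\sigma(\omega)\\
 &\phantom{:}=\int_0^1\!\!\int_Se^{ix\cdot(I+sA)\omega}L\beta(Ls)g(\omega)\dd\sigma(\omega)\dd s.
\end{align*}
The map $(s,\omega)\mapsto(I+sA)\omega$ is injective on $[0,1]\times S$, because
$|(I+sA)^{-1}\xi|$ is strictly decreasing in $s$ for $\xi\neq0$. Its Jacobian is
$\det(I+sA)\,\omega\cdot(I+sA)^{-1}A\omega\sim1$. Plancherel's theorem gives the
$L^2$ bound.

By invariance of $g$, the $L^\infty$ bound reduces to
\begin{equation}\label{e:Haar}
 \Big|\int_Ge^{ix\cdot\gamma\omega}(1-\chi)(x\cdot A\gamma\omega/L)\dd\gamma\Big|
 \lesssim L^{-1/2},
\end{equation}
where $\mathrm d\gamma$ is normalized Haar measure. Let $G_j$ be the set of $\gamma$
for which $j$ is the first index maximizing $|x\cdot X_j^2\gamma\omega|$. The
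integral over $G_j$ is an average over $\gamma$ of constant multiples of
\[
 \int e^{i\Phi(t)}(1-\chi)(\Theta(t)/L)\one_{G_j}(e^{tX_j}\gamma)\dd t,
\]
taken over one period, where $\Phi(t)=x\cdot e^{tX_j}\gamma\omega$ and
$\Theta(t)=x\cdot Ae^{tX_j}\gamma\omega$. All matrix coefficients of $e^{tX_j}$ are
trigonometric polynomials of bounded degree. The domain of integration therefore
splits into $O(1)$ intervals, on each of which $\Theta$ is monotone, does not change
sign, and satisfies $|\Theta|\leq n|\Phi''|$. Fix such an interval and
$l\in\mathbb Z$. Where $|\Theta|\sim2^lL$, the supremum and the variation of the
amplitude are $O(\min\{1,2^l\})$, since $\chi$ is Schwartz and $\chi(0)=1$. By van der
Corput's lemma this part contributes $O((2^lL)^{-1/2}\min\{1,2^l\})$. Summing in $l$
proves \eqref{e:Haar}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:corner}]
The level set is empty unless $\lambda<\sigma(F)$. Choose
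$L=C(\sigma(F)/\lambda)^{2/k}$ with $C$ so large that $|\cE^Lg|\leq\lambda/2$.
Chebyshev's inequality for $\cE_Lg$ bounds the measure of the level set by a multiple
of $\lambda^{-2}L\sigma(F)\sim\lambda^{-r}\sigma(F)^{r-1}$.
\end{proof}

\section{The necessary conditions}\label{s:necessity}
In this section $m$ is arbitrary.

\begin{proposition}\label{p:necessary}
If \eqref{e:extension} holds, then $(p,q)$ satisfies \eqref{e:range}. If
$2\leq m\leq d-1$, then also $(p,q)\neq(q_0',q_0)$. If $G^0$ preserves a subspace
$V$ with $0<\dim V<d$, then $1/p+1/q\leq1$.
\end{proposition}

The following lemma is a version of Knapp's example along an orbit. For biradial
functions, see \cite[Theorem~1.3]{MO}.

\begin{lemma}\label{l:Knapp}
Let $m\leq d-1$ and $q<\infty$. Let $O$ be an orbit of dimension $\mu$, and let $g$ be
the indicator function of its $\delta$-neighborhood $O_\delta$ in $S$. There is $C$
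such that, for small $\delta$ and $C\delta^{-1}\leq R\leq C^{-1}\delta^{-2}$,
\[
 \int_{R/2\leq|x|\leq2R}|\cE g|^q\dd x\gtrsim R^{m-\frac{q\mu}2}\delta^{(d-m)(q-1)}.
\]
\end{lemma}
\begin{proof}
Fix $\omega_0\in O$, and use coordinates $(t,y,z)$ for the orthogonal decomposition
$\R^d=\R\omega_0\oplus T_{\omega_0}O\oplus W$, where $\dim W=d-m$. We choose a small
constant $c$, then a large constant $L$, and then $C$. Let
\[
 \Delta(t,y,z):=(cRt,LR^{1/2}y,z/\delta),\qquad
 T:=R\omega_0+\Delta B(0,1)\subset B(R\omega_0,cR).
\]
Take an even $\varphi\in C_c^\infty(B(0,1))$ with $\widehat\varphi\geq0$ and
$\widehat\varphi(0)=1$. The mean value of $|\cE g|$ on $T$ is $\gtrsim|I|$, where
\begin{align*}
 I&:=\int\cE g(R\omega_0+\Delta x)e^{-i\omega_0\cdot(R\omega_0+\Delta x)}\varphi(x)\dd x\\
 &\phantom{:}=\int_{O_\delta}e^{-iR|\omega-\omega_0|^2/2}\,
 \widehat\varphi(\Delta(\omega-\omega_0))\dd\sigma(\omega).
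\end{align*}

Where $|\omega-\omega_0|\leq R^{-1/2}$, the exponential has real part at least $1/2$.
Near $\omega_0$ the orbit satisfies $z=O(|y|^2)$, and $R^{-1}\ll\delta\ll R^{-1/2}$.
So for a small $c_1$ independent of $L$, the points of $S$ near $\omega_0$ with
$|y|\leq c_1L^{-1}R^{-1/2}$ and $|z|\leq c_1\delta$ belong to
$O_\delta\cap B(\omega_0,R^{-1/2})$, and at these points
$\widehat\varphi(\Delta(\omega-\omega_0))\geq1/2$. This part of $I$ thus has real part
$\gtrsim L^{-\mu}R^{-\mu/2}\delta^{d-m}$.

If $\omega\in O_\delta$ and $r=|\omega-\omega_0|\geq R^{-1/2}$, then
$|\Delta(\omega-\omega_0)|\gtrsim LR^{1/2}r$. This follows from the $y$ component
when $r$ is below a small constant, and from the $t$ component otherwise. As
$\sigma(O_\delta\cap B(\omega_0,r))\lesssim r^\mu\delta^{d-m}$, the rest of $I$ is
$O(L^{-N}R^{-\mu/2}\delta^{d-m})$. For $L$ large we conclude that
$|I|\gtrsim R^{-\mu/2}\delta^{d-m}$, and hence
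\[
 \int_T|\cE g|^q\dd x\gtrsim(R^{-\mu/2}\delta^{d-m})^qR^{1+\mu/2}\delta^{m-d}.
\]
If $\mu=0$, we are done. Otherwise \eqref{e:orbit} shows that, for $x\in T$ and
$|v|,|w|\leq c$, the $y$ component of $\gamma_w^{-1}\gamma_vx-x$ has length at least
$R|v-w|/2$. So $T$ has $\gtrsim R^{\mu/2}$ disjoint images under $G$, and the lemma
follows from the invariance of $\cE g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:necessary}]
The function $g=1$ gives $q>\qstar$. This proves \eqref{e:range} if $m=d$, and there
is nothing to prove if $q=\infty$. Otherwise use Lemma~\ref{l:Knapp}, for which
$\|g\|_p\sim\delta^{(d-m)/p}$. The choice $R\sim\delta^{-2}$ gives
$\delta^{d-1-(d+m)/q}\lesssim\delta^{(d-m)/p}$, which is the second inequality in
\eqref{e:range}. If $q=q_0$, the power of $R$ in the lemma is zero. Summing over
dyadic shells gives $\|\cE g\|_q^q\gtrsim\log(1/\delta)\|g\|_{q'}^q$, so $p=q_0'$ is
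impossible.

For the last claim, let $n=d-\dim V$ and let $g$ be the indicator function of the
$\delta$-neighborhood of $G(S\cap V)$ in $S$. The set $G(S\cap V)$ is a finite union
of subspheres, so $\|g\|_p\sim\delta^{n/p}$. Let
$\widehat f(\xi',\xi'')=\exp(-|\xi'|^2-|\xi''|^2/\delta^2)$ on $V\oplus V^\perp$. Then
$\int f\,\cE g\gtrsim\delta^n$ and $\|f\|_{q'}\sim\delta^{n/q}$. Letting $\delta\to0$
gives $1/p+1/q\leq1$.
\end{proof}

\begin{proof}[Completion of the proofs of Theorems~\ref{t:main} and~\ref{t:full}]
Necessity in Theorem~\ref{t:main} is contained in Proposition~\ref{p:necessary}. If
$m=d$, then $G$ is transitive on $S$, invariant functions on $S$ are constant, and
$\cE1\in L^q$ for $q>\qstar$. If $m\leq d-1$, the critical estimates with $p\geq2$ and
$q>\qstar$ are given by Theorem~\ref{t:classical} for $m=1$ and by
Theorem~\ref{t:critical} for $m\geq2$. H\"older's inequality on $S$ and the bound
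$\|\cE g\|_\infty\leq\|g\|_1$ give the rest of \eqref{e:range}.

In Theorem~\ref{t:full} the group $G^0$ acts reducibly. This is clear in case (a). In
case (b), some orbit of $G^0$ is a closed curve, on which $G^0$ acts by translations
of arclength. The restrictions of the elements of $G^0$ to the span of this curve
therefore commute, and so they preserve a line or a plane.
Proposition~\ref{p:necessary} now shows that one of (i)--(iii) must hold.

In both cases Proposition~\ref{p:corner} applies with $r=q_0$. Marcinkiewicz
interpolation with the estimate at $(2,q_m)$ gives \eqref{e:extension} for critical
pairs with $q_m<q<q_0$. Interpolation with the estimate at $(1,\infty)$ gives it for
$p=q'$ and $q>q_0$. With Theorem~\ref{t:critical} and H\"older's inequality, this
proves (i) and (iii). Interpolating between one point of each of these two segments,
both close to $(q_0',q_0)$, and using H\"older's inequality again, we obtain (ii).
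\end{proof}

For any other group with $3\leq m\leq d-1$, Theorem~\ref{t:critical} extends
Theorem~\ref{t:main} to $p$ slightly below $2$, and Proposition~\ref{p:corner} with
$k=1$ gives \eqref{e:extension} for $q>4$ and $p\geq q'$. These are the partial
results mentioned in the introduction.

\appendix
\section{Block-radial functions}\label{s:appendix}
Let $G=O(n_1)\times\dots\times O(n_\ell)$ be as in Theorem~\ref{t:full}(a). For this
group the restriction theorem is needed only in the dimension of the orbit space.

\begin{theorem}\label{t:block}
The case $n=\ell$ of Theorem~\textup{\ref{t:classical}} implies \eqref{e:extension}
for all critical pairs with $\qstar<q<q_m$.
\end{theorem}

The reduction and the use of weighted interpolation follow \cite{KLOS}. We avoid
expanding the Bessel functions by using Hankel transplantation.

\subsection{Reduction to a weighted estimate}
Write $r_j=|x_j|$, $\xi_j=|\omega_j|$, $\mu_j=n_j-1$, and
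$\cJ_j(t)=t^{1/2}J_{n_j/2-1}(t)$, so that
$|\cJ_j(t)|\lesssim\min\{1,t^{\mu_j/2}\}$. An invariant $g$ is a function of
$\xi\in\Sigma:=\Sp^{\ell-1}\cap(0,\infty)^\ell$. Put $h=g\prod_j\xi_j^{\mu_j/2}$ and
\[
 \cT h(r):=\int_\Sigma h(\xi)\prod_{j=1}^\ell\cJ_j(r_j\xi_j)\dd\sigma(\xi),
 \qquad r\in(0,\infty)^\ell.
\]
Integration over the spheres in each block gives
$\cE g=c\prod_jr_j^{-\mu_j/2}\,\cT h$. With $1/P=1/2-1/p$ and $1/Q=1/2-1/q$, polar
coordinates give
\[
 \|\cE g\|_q\sim\Big\|\cT h\prod_jr_j^{-\mu_j/Q}\Big\|_q,\qquad
 \|g\|_p\sim\Big\|h\prod_j\xi_j^{-\mu_j/P}\Big\|_p,
\]
and the first relation also holds on each region $R\leq r_1<2R$. The critical
relation becomes $(d-m)/P+(d+m)/Q=1$. After splitting $h$ and relabeling the blocks,
we may assume that $\xi_1\geq\ell^{-1/2}$ on its support. By density we may assume
that this support is compact in $\Sigma$.

\subsection{Proof of Theorem~\ref{t:block}}
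Let $\Omega_R=\{R\leq r_1<2R\}$.

\begin{lemma}\label{l:block}
Let $(s,t)$ be as in Theorem~\textup{\ref{t:classical}} with $n=\ell$ and $t<\infty$.
Let $1/2<\alpha<1$ and $2\leq j\leq\ell$. Then
\begin{gather*}
 \|\cT h\|_t\lesssim\|h\|_s,\qquad
 \|\cT h\|_{L^2(\Omega_R)}\lesssim\min\{R^{1/2},R^{n_1/2}\}\|h\|_2,\\
 \|r_j^{-\alpha}\cT h\|_2\lesssim\|\xi_j^{\alpha-1}h\|_2.
\end{gather*}
\end{lemma}
\begin{proof}
For $a\geq-1/2$ let $\cH_af(r)=\int_0^\infty(r\xi)^{1/2}J_a(r\xi)f(\xi)\dd\xi$. This
operator is unitary on $L^2(0,\infty)$, and $\cH_{-1/2}$ is the cosine transform.
Guy's transplantation theorem \cite{Guy} states that
$\|\cH_af\|_t\lesssim\|\cH_{-1/2}f\|_t$ for $1<t<\infty$ and
$f\in C_c^\infty(0,\infty)$. Apply it in each variable to $(h\sigma)*\varphi_\epsilon$,
where $\varphi_\epsilon$ is a compactly supported smooth approximate identity on
$\R^\ell$. The cosine transform of this function is bounded by a sum of $2^\ell$
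reflections of $|\widehat{h\sigma}|$. Theorem~\ref{t:classical} and Fatou's lemma
give the first estimate.

For any $i$, unitarity in the variables other than $r_i$ gives
\[
 \int|\cT h(r)|^2\prod_{k\neq i}\mathrm dr_k
 =\int_\Sigma|h(\xi)|^2\cJ_i(r_i\xi_i)^2\frac{\mathrm d\sigma(\xi)}{\xi_i}.
\]
Taking $i=1$ and integrating over $R\leq r_1<2R$ gives the second estimate. Taking
$i=j$ and integrating against $r_j^{-2\alpha}$ gives the third, because
$\int_0^\infty\cJ_j(t)^2t^{-2\alpha}\dd t<\infty$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{t:block}]
Let $(p,q)$ be close to a critical pair in the stated range, so that $2<p<q$. Set
$\alpha=P/(P+Q)\in(1/2,1)$ and
\begin{gather*}
 \theta_0=\frac{\ell-1}P+\frac{\ell+1}Q,\qquad
 \theta_1=1-\frac{d-n_1}P-\frac{d-n_1+2}Q,\\
 \theta_j=\mu_j\Big(\frac1P+\frac1Q\Big)\qquad(2\leq j\leq\ell).
\end{gather*}
These numbers sum to $1$. At a critical pair,
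$\theta_1=(n_1-m)/P+(n_1+m-2)/Q\geq n_1/Q$. So near such a pair we have $\theta_1>0$
and $n_1\theta_1/2>\mu_1/Q$. Define $s,t$ by $1/2-1/s=1/(\theta_0P)$ and
$1/2-1/t=1/(\theta_0Q)$. Then $(\ell-1)/s+(\ell+1)/t=\ell-1$ and $2<s<t<\infty$, so
$(s,t)$ is admissible in Lemma~\ref{l:block}.

Interpolate the $\ell+1$ estimates of that lemma with the parameters
$\theta_0,\dots,\theta_\ell$, using interpolation with change of weights
\cite[Theorem~2]{Stein56}. Since $\theta_j\alpha=\mu_j/Q$ and
$\theta_j(1-\alpha)=\mu_j/P$, we obtain
\[
 \|\cE g\|_{L^q(\Omega_R)}\lesssim
 R^{-\mu_1/Q}\min\{R^{\theta_1/2},R^{n_1\theta_1/2}\}\|g\|_p.
\]
The dyadic values $R<1$ contribute a convergent series. For $R\geq1$ the exponent of
$R$ is
\[
 \frac12\Big(1-\frac{d-n_1}P-\frac{d+n_1}Q\Big)
 \leq\frac12\Big(1-\frac{d-m}P-\frac{d+m}Q\Big),
\]
because $n_1\geq m$ and $P>Q$.

Now let $(p,q)$ be critical and $\|g\|_p=1$. Apply the above at $(p,q_\pm)$, where
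$q_-<q<q_+$ are close to $q$. For $R\geq1$, Chebyshev's inequality gives
\[
 |\Omega_R\cap\{|\cE g|>\lambda\}|\lesssim
 \lambda^{-q}\min_\pm\big(\lambda^qR^{\frac{d+m}2}\big)^{1-q_\pm/q}.
\]
The sum over dyadic $R$ is $O(\lambda^{-q})$. Thus $\cE$ is of weak type $(p,q)$ on
the whole open segment. As $p<q$, the Marcinkiewicz theorem gives strong type.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} M.~D. Blair and C.~D. Sogge, \emph{Refined and microlocal
Kakeya--Nikodym bounds of eigenfunctions in higher dimensions}, arXiv:1510.07724.
\bibitem{CIW} A.~Carbery, M.~Iliopoulou and H.~Wang, \emph{Some sharp inequalities of
Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024); arXiv:2302.11877.
\bibitem{Chung} P.-H. Chung, \emph{The sharp Fourier extension estimate for the
sphere}, arXiv:2611.11060.
\bibitem{DGL} X.~Du, L.~Guth and X.~Li, \emph{A sharp Schr\"odinger maximal estimate
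in $\R^2$}, Ann. of Math. \textbf{186} (2017), 607--640.
\bibitem{Grafakos} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer,
2014.
\bibitem{GIOW} L.~Guth, A.~Iosevich, Y.~Ou and H.~Wang, \emph{On Falconer's distance
set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.
\bibitem{Guy} D.~L. Guy, \emph{Hankel multiplier transformations and weighted
$p$-norms}, Trans. Amer. Math. Soc. \textbf{95} (1960), 137--189.
\bibitem{Kim} J.~Kim, \emph{Some remarks on Fourier restriction estimates},
arXiv:1702.01231.
\bibitem{KLOS} S.~Kinoshita, J.~Lee, D.~Oliveira e Silva and S.~Shiraki, \emph{The
Fourier restriction problem for biradial functions}, arXiv:2610.27967.
\bibitem{MO} R.~Mandel and D.~Oliveira e Silva, \emph{The Stein--Tomas inequality
under the effect of symmetries}, J. Anal. Math. \textbf{150} (2023); arXiv:2106.08255.
\bibitem{OAI} OpenAI, preprint on Euclidean local smoothing (2026), Lemma~9.2 and
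Corollary~9.3, as quoted in \cite{Chung}.
\bibitem{OAI3} OpenAI, \emph{Diagonal Fourier extension for positively curved surfaces
in three dimensions}, preprint (2026), \texttt{github.com/openai/math}.
\bibitem{Ram} P.~Ramacher, \emph{The equivariant spectral function of an invariant
elliptic operator. $L^p$-bounds, caustics, and concentration of eigenfunctions},
arXiv:1512.02193.
\bibitem{Stein56} E.~M. Stein, \emph{Interpolation of linear operators}, Trans. Amer.
Math. Soc. \textbf{83} (1956), 482--492.
\bibitem{Tacy} M.~Tacy, \emph{$L^p$ estimates for joint quasimodes of semiclassical
pseudodifferential operators}, arXiv:1804.02788.
\bibitem{TVV} T.~Tao, A.~Vargas and L.~Vega, \emph{A bilinear approach to the
restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998),
967--1000.
\bibitem{WY} T.~Weth and T.~Ye\c sil, \emph{Fourier extension estimates for symmetric
functions and applications to nonlinear Helmholtz equations}, arXiv:2005.12589.
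\bibitem{Zygmund} A.~Zygmund, \emph{On Fourier coefficients and transforms of
functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.
\end{thebibliography}
\end{document}
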